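\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\Kp}{\mathfrak K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}

\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[A Mackey Embedding for Langlands Parameters]{A Mackey Embedding for the Local Langlands Correspondence of Real Groups}
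\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every quasi-split real reductive group $\mathbf G$ we embed the $C^*$-algebra of the stack of tempered Langlands parameters into the stabilized direct sum of the reduced $C^*$-algebras of the groups $G_b$, where $b$ runs through the Kottwitz set of $\mathbf G$. We prove that the embedding is a $KK$-equivalence. This is a form, in operator $K$-theory, of the categorical local Langlands correspondence over $\R$. The embedding singles out a bijection between all irreducible representations of the centralizer of a parameter and all representations of the groups $G_b$ having that parameter. Behind these results is a Morita equivalence between the reduced $C^*$-algebras of the real groups $G_b$, taken together, and those of a family of complex subgroups of the dual group.
\end{abstract}

\maketitle

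\section{Introduction}

The Mackey analogy compares the tempered dual of a real reductive group with the unitary dual of its Cartan motion group. Higson \cite{Hig} turned it into a bijection for complex groups, and Afgoustidis \cite{Afg} did so in general. Clare, Higson and Rom\'an \cite{CHR}, following \cite{HR}, then found an embedding of $C^*$-algebras that determines the bijection and induces the Connes--Kasparov isomorphism; see also \cite{AC}. We shall show that an embedding of the same kind governs the other principal description of the tempered dual, the one by Langlands parameters.

Let $\mathbf G$ be a connected quasi-split reductive group over $\R$. The classical correspondence matches the characters of the component group of the centralizer $S_\phi$ of a parameter $\phi$ with representations of inner forms of $\mathbf G$ \cite{She,ABV,Kal}. The categorical correspondence, conjectured by Fargues and Scholze for $p$-adic groups \cite{FS} and by Scholze for real groups \cite{Sch}, is larger on both sides. On one side are sheaves on a stack of parameters, which involve every algebraic representation of the centralizer. On the other are the representations of an infinite family of reductive groups $G_b$, indexed by the Kottwitz set $B(\mathbf G)$.

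Each side has a natural $C^*$-algebra. Let $U$ be the compact form of the dual group $\widehat G$, and let $\Phi$ be the locally compact space of parameters with values in the compact form of the $L$-group. We shall construct an embedding
\[
\beta\colon C_0(\Phi)\rtimes U\longrightarrow \bigoplus_{b\in B(\mathbf G)} C^*_r(G_b)\otimes\Kp
\]
that preserves Langlands parameters and turns parabolic induction from discrete series into induction of representations of centralizers (Theorem~\ref{thm-embedding}). Our main theorem says that $\beta$ is a $KK$-equivalence (Theorem~\ref{thm-kk}). In particular
\[
K^*_U(\Phi)\;\cong\;\bigoplus_{b\in B(\mathbf G)}K_*\bigl(C^*_r(G_b)\bigr),
\]
where the left side is topological equivariant $K$-theory. We shall also prove that for each $\phi$ there is exactly one bijection
\[
\bigsqcup_{b\in B(\mathbf G)}\Pi_\phi(G_b)\longrightarrow \widehat{S_\phi}
\]
that sends every $\pi$ to a constituent of its pullback along $\beta$ (Theorem~\ref{thm-bijection}).

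The link with Mackey's analogy is as follows. The Weil group of $\R$ is the product of a compact group and $\R_{>0}$. So a tempered parameter consists of a rigid part $\psi$ and a vector in the Lie algebra $\fs_\psi$ of its centralizer $S_\psi$ in $U$. Consequently $C_0(\Phi)\rtimes U$ is Morita equivalent to the direct sum of the $C^*$-algebras of the groups $S_\psi\ltimes\fs_\psi$. These are the Cartan motion groups of the complex, usually disconnected, groups $S_{\psi,\C}\subseteq\widehat G$. We shall prove that there is a Morita equivalence
\[
\bigoplus_{b\in B(\mathbf G)}C^*_r(G_b)\;\sim\;\bigoplus_{[\psi]}C^*_r(S_{\psi,\C})
\]
(Corollary~\ref{cor-morita}). Thus the tempered duals of the real groups $G_b$, taken together, are homeomorphic to the tempered duals of a family of complex groups. The map $\beta$ is the Mackey embedding for these complex groups.

Sections~\ref{sec-parameters} and~\ref{sec-centralizers} describe the two sides. In Section~\ref{sec-cuspidal} we match their components and $R$-groups, and in Section~\ref{sec-model} we compare both sides of the Morita equivalence with one model algebra. The main results are in Section~\ref{sec-main}.

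Several ideas are borrowed. Using the highest weight of a representation of $S_\phi$ to produce the Newton cocharacter of $b$ is due to Bertoloni Meli and Oi \cite{BMO}, who obtained a bijection like the one above for $p$-adic groups from the correspondence for basic $b$. The agreement of analytic and dual $R$-groups for a real group goes back to Langlands, Knapp--Zuckerman and Shelstad \cite{She}. The triangularity arguments in Section~\ref{sec-main} adapt those of \cite{Hig,HR,CHR}, and Skukalek \cite{Sku} has treated the Mackey bijection for finite extensions of complex semisimple groups. Parameters that are trivial on $\R_{>0}$ were recently related to loop spaces and minimal $K$-types by Chen and Yi \cite{CY}. As far as we know, the Morita equivalence, the embedding and the $K$-theory isomorphism are new.

Our results stop at the level of $C^*$-algebras. We do not prove an equivalence of categories, nor do we compare $\beta$ with a geometrically defined functor. We also make no progress on the Connes--Kasparov conjecture with coefficients.

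\section{Parameters and the Kottwitz set}\label{sec-parameters}

This section fixes notation and defines the two $C^*$-algebras to be compared.

\subsection{Groups and Levi subgroups}

Write $G=\mathbf G(\C)$, and let $\Gamma=\{1,\sigma\}$ act on $G$ by complex conjugation. Fix a $\sigma$-stable pinning, with maximal torus $T$ and Weyl group $\Omega$. The group $\Gamma$ acts on the lattice $\X=X_*(T)$ by $(\sigma\mu)(z)=\sigma(\mu(\bar z))$. The dual group $\widehat G$ has a pinning whose torus $\widehat T$ has character lattice $\X$, and $\Gamma$ acts on $\widehat G$ by pinned holomorphic automorphisms. Let $U$ be the compact form attached to this pinning, and put
\[
{}^LG=\widehat G\rtimes\Gamma,\qquad {}^LU=U\rtimes \Gamma .
\]
We regard $\X\otimes\R$ as a real subspace of the Lie algebra of $T$. We regard its dual, after multiplication by $i$, as the Lie algebra of $\widehat T\cap U$. Fix an ${}^LU$-invariant inner product on the Lie algebra of $U$. It identifies these two spaces, making each root a positive multiple of its coroot.

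A \emph{standard Levi subgroup} $M\subseteq G$ is one attached to a $\sigma$-stable set $\Delta_M$ of simple roots. It comes with ${}^LM=\widehat M\rtimes\Gamma\subseteq{}^LG$. Let $\fa_M\subseteq\X\otimes\R$ be the space of $\sigma$-fixed vectors annihilated by $\Delta_M$, and let $\fa_M^*$ be the corresponding subspace of the dual. Then $M$ is the centralizer of $\fa_M$ in $G$, and $\widehat M$ is the centralizer of $\fa_M^*$ in $\widehat G$. Put
\[
\Omega(M,M')=\{\,w\in\Omega:\ \sigma(w)=w,\ w\Delta_M=\Delta_{M'}\,\}.
\]
For $w\in\Omega(M,M')$, the Tits representatives $n_w\in G$ and $\hat n_w\in U$ are fixed by $\sigma$. They carry the pinnings of $M$ and $\widehat M$ to those of $M'$ and $\widehat M'$ \cite[Prop.~9.3.5]{Spr}.

\begin{lemma}\label{lem-transporter}
If $g\in G$ carries $\fa_M$ onto $\fa_{M'}$, then $g\in M'n_w$ for a unique $w\in\Omega(M,M')$. If $g\in\widehat G$ carries $\fa^*_M$ onto $\fa^*_{M'}$, then $g\in \widehat M'\hat n_w$ for a unique $w\in\Omega(M,M')$. In both cases $w$ is determined by its restriction to $\fa_M$.
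\end{lemma}

\begin{proof}
The two cases are alike. In the first, $gMg^{-1}=M'$. After multiplying $g$ by an element of $M'$, we may assume that it represents some $w\in\Omega$ with $w\Delta_M=\Delta_{M'}$. An element of $\Omega$ that fixes $\fa_M$ pointwise lies in the Weyl group of $M$, so it is trivial if it also preserves $\Delta_M$. This applies to $w^{-1}\sigma(w)$, and it also gives the uniqueness statements.
\end{proof}

\subsection{The algebra of tempered parameters}

The Weil group is $W_\R=\C^\times\sqcup j\C^\times$, with $j^2=-1$ and $jzj^{-1}=\bar z$. It maps onto $\Gamma$, and it has a norm given by $|z|=z\bar z$ and $|j|=1$. It is the product of $\R_{>0}$ and the compact kernel of the norm.

Let $\Phi$ be the space of continuous homomorphisms $W_\R\to{}^LU$ over $\Gamma$, with the compact-open topology. Write $S_\phi$ for the centralizer of $\phi$ in $U$. Every tempered Langlands parameter is conjugate to an element of $\Phi$. By the polar decomposition, elements of $\Phi$ that are conjugate under $\widehat G$ are conjugate under $U$, and the centralizer of $\phi$ in $\widehat G$ is the complexification $S_{\phi,\C}$.

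\begin{definition}
The \emph{parameter algebra} is $\cA=C_0(\Phi)\rtimes U$.
\end{definition}

By the imprimitivity theorem, the representations of $\cA$ supported on the orbit of $\phi$ correspond to the unitary representations of $S_\phi$. We say that they \emph{lie over} $\phi$, and we identify them with representations of $S_\phi$. Every irreducible representation of $\cA$ lies over some $\phi$.

Let $\Psi\subseteq\Phi$ consist of the parameters that are trivial on $\R_{>0}$. Each element of $\Phi$ has a unique expression
\[
\phi_{\psi,X}(w)=\psi(w)\exp\bigl(\log|w|\cdot X\bigr),\qquad \psi\in\Psi,\ X\in\fs_\psi ,
\]
and its centralizer is the stabilizer of $X$ in $S_\psi$. Nearby homomorphisms from a compact group into a Lie group are conjugate under the identity component. So the $U$-orbits in $\Psi$ are open, there are countably many, and $\Phi=\bigsqcup_{[\psi]}U\times_{S_\psi}\fs_\psi$. This gives a Morita equivalence
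\begin{equation}\label{eq-parameter-morita}
\cA\sim\bigoplus_{[\psi]\in\Psi/U}C_0(\fs_\psi)\rtimes S_\psi .
\end{equation}

\subsection{The Kottwitz set}

A \emph{cocycle} is a homomorphism $b\colon W_\R\to G\rtimes\Gamma$ over $\Gamma$ whose restriction $\nu_b$ to $\C^\times$ is an algebraic cocharacter, called the Newton cocharacter. The \emph{Kottwitz set} $B(\mathbf G)$ is the set of $G$-conjugacy classes of cocycles \cite{Kot}. Let $G_b$ be the centralizer of $b$ in $G$. It is the group of real points of the connected reductive group $L=Z_G(\nu_b)$, for the real structure $\Ad b(j)$. The classes with $\nu_b=0$ form $H^1(\R,\mathbf G)$ and give the pure inner forms of $\mathbf G$.

Conjugate $b$ so that $\nu_b\in\X$ is dominant, and write $b(j)=g\sigma$. The dominant cocharacters $\sigma\nu_b$ and $\nu_b$ are conjugate by $g$. Hence they are equal, and $g\in L$. So $L$ is a standard Levi subgroup and $G_b$ is an inner form of it. The Langlands parameter of an irreducible tempered representation of $G_b$ therefore takes values in ${}^LL\subseteq{}^LG$. We write $\Pi_\phi(G_b)$ for the set of those representations whose parameter is conjugate to $\phi$ under $\widehat G$.

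\begin{definition}
We put $\cB=\bigoplus_{b\in B(\mathbf G)}C_r^*(G_b)$, a $c_0$-direct sum.
\end{definition}

\section{Representations of the centralizers}\label{sec-centralizers}

Fix $\psi\in\Psi$ and write $S=S_\psi$. This group may be disconnected, but it is a symmetric subgroup of a connected group. We shall see that this rules out projective representations of component groups.

\subsection{Extension of characters}

Choose a Cartan subalgebra $\ft\subseteq\fs$. Let $Z$ and $N$ be its centralizer and normalizer in $S$, and put $W=N/Z$. For commuting $X,\Lambda\in\fs$, write $S_X$, $S_\Lambda$ and $S_{X,\Lambda}$ for the stabilizers in $S$ of $X$, of $\Lambda$, and of both. A superscript $0$ on a Lie group denotes its identity component. We say that a character \emph{has differential $\Lambda$} if its differential is $i\langle\Lambda,\,\cdot\,\rangle$.

\begin{lemma}\label{lem-abelian}
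Let $X,\Lambda\in\fs$ commute.
\begin{enumerate}[\rm (i)]
\item The groups $Z$ and $S_{X,\Lambda}/S^0_{X,\Lambda}$ are abelian.
\item If $\eta_0$ is a character of $S^0_{X,\Lambda}$ with differential $\Lambda$, then $\ker\eta_0$ is normal in $S_{X,\Lambda}$, and the quotient is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U'$ be the centralizer in $U$ of $\psi(\C^\times)$, $X$ and $\Lambda$. It is the centralizer of a torus, so it is connected. The automorphism $\Ad\psi(j)$ preserves $U'$, and its square $\Ad\psi(-1)$ is trivial there. Its fixed group is $C=S_{X,\Lambda}$. If $\mathfrak b$ is a maximal abelian subspace of its $(-1)$-eigenspace, then $U'=C^0\exp(\mathfrak b)C^0$, by the Cartan decomposition of a compact symmetric pair. Hence $C=C^0F$, where $F=C\cap\exp(\mathfrak b)$ is abelian.

It follows that $C/C^0$ is abelian, as is any quotient of $C$ in which $C^0$ has central image. The character $\eta_0$ is invariant under $C$ because $\Lambda$ is, and (ii) follows. For generic $X\in\ft$ and $\Lambda=0$ we have $C=Z$, in which $C^0=\exp\ft$ is central.
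\end{proof}

\begin{lemma}\label{lem-extension}
A character $\chi$ of $Z$ with differential $\Lambda\in\ft$ extends to a character of $S_\Lambda$ with differential $\Lambda$. In particular, the stabilizer of $\chi$ in $W$ is the stabilizer $W_\Lambda$ of $\Lambda$.
\end{lemma}

\begin{proof}
The weight $\chi|_{Z^0}$ is orthogonal to the roots of $S^0_\Lambda$, so it extends to a character $\eta_0$ of $S_\Lambda^0$ with differential $\Lambda$. Since $Z\cap S^0_\Lambda=Z^0$, the character $\chi$ is trivial on $Z\cap\ker\eta_0$. It is therefore a character of a closed subgroup of the compact abelian group $S_\Lambda/\ker\eta_0$, and so it extends.
\end{proof}

We write $W_{0,\Lambda}\subseteq W_\Lambda$ for the Weyl group of $S^0_\Lambda$. It is generated by the reflections in the roots of $\fs$ that are orthogonal to $\Lambda$.

\subsection{Highest weights}

\begin{definition}
An \emph{orbit datum} over $X\in\fs$ is a pair $(\Lambda,\eta)$, where $\Lambda\in\fs$ commutes with $X$, and $\eta$ is a character of $S_{X,\Lambda}$ with differential $\Lambda$.
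\end{definition}

Let $X\in\ft$, and view weights of $S_X$ as elements of $\ft$. For an irreducible representation $\rho$ of $S_X$, let $\|\rho\|$ be the greatest length of a weight of $\rho$. Only finitely many $\rho$ have $\|\rho\|$ below a given bound.

\begin{lemma}\label{lem-highest}
Let $\Lambda$ be a weight of $\rho$ of length $\|\rho\|$. Its weight space is a line, on which $S_{X,\Lambda}$ acts by a character $\eta$. The assignment $\rho\mapsto(\Lambda,\eta)$ is a bijection from $\widehat{S_X}$ to the set of $S_X$-conjugacy classes of orbit data over $X$.
\end{lemma}

\begin{proof}
This is highest weight theory for a disconnected group; compare \cite{AHR}. By the Cauchy--Schwarz inequality the weight space is an eigenspace of $d\rho(\Lambda)$, so $S_{X,\Lambda}$ preserves it.

Let $\rho_0$ be the irreducible representation of $S_X^0$ with extremal weight $\Lambda$, and let $\eta_0$ be the character by which $S^0_{X,\Lambda}$ acts on its $\Lambda$-weight line. The stabilizer in $S_X$ of the class of $\rho_0$ is $S_X^0S_{X,\Lambda}$, and $S_X^0\cap S_{X,\Lambda}=S^0_{X,\Lambda}$. Conjugation by an element of $S_{X,\Lambda}$ is implemented on $\rho_0$ by a unique unitary that is the identity on the weight line. It follows that taking the $\Lambda$-weight space is an equivalence from $\rho_0$-isotypic representations of $S_X^0S_{X,\Lambda}$ to $\eta_0$-isotypic representations of $S_{X,\Lambda}$. The irreducible ones among the latter are characters, by Lemma~\ref{lem-abelian}.

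Now induce to $S_X$ and apply Clifford theory. The conjugates of $\rho_0$ that are inequivalent to it do not have the weight $\Lambda$, so induction does not enlarge the weight space.
\end{proof}

We denote the representation that corresponds to $(\Lambda,\eta)$ by $\rho_{\Lambda,\eta}$.

\section{Cuspidal data}\label{sec-cuspidal}

In this section one set of data will be shown to index both the characters $\chi$ of the previous section and the components of the tempered duals of all the groups $G_b$.

\subsection{Discrete parameters}

Let $M$ be a standard Levi subgroup. Let $w_M$ be the longest element of its Weyl group, and put $\tau_M=w_M\sigma$, an involution of $\X$.

A parameter $\psi\in\Psi$ with values in ${}^LM$ is \emph{discrete} for $M$ if the Lie algebra of $S_\psi\cap\widehat M$ is $\fa_M^*$. We recall the form of these parameters from \cite{Lan} and \cite[\S10.5]{Bor}. If one exists, then $\tau_M$ acts as $-1$ on the roots of $M$, so that $\fa_M$ is the fixed space of $\tau_M$. After conjugation by $\widehat M\cap U$, the restriction of $\psi$ to the unit circle is a cocharacter of $\widehat T$ that is strictly dominant for $\widehat M$, and $\psi(j)$ normalizes $\widehat T$ and acts on it through $\tau_M$. We then call $\psi$ \emph{normalized}. In this case $S_\psi\cap\widehat M$ is the group of $\tau_M$-fixed points in $\widehat T\cap U$. Its character group is $\X/(1-\tau_M)\X$.

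\begin{definition}
A \emph{cuspidal datum} is a triple $(M,[\psi],\chi)$, in which $M$ is a standard Levi subgroup, $[\psi]$ is the $\widehat M$-conjugacy class of a parameter $\psi\in\Psi$ that is discrete for $M$, and $\chi\in\X/(1-\tau_M)\X$. An element $w\in\Omega(M,M')$ carries this datum to $(M',[\hat n_w\psi\hat n_w^{-1}],w\chi)$. Data related in this way are \emph{associate}.
\end{definition}

We always represent $[\psi]$ by a normalized parameter.

\begin{lemma}\label{lem-dual-data}
If $(M,[\psi],\chi)$ is a cuspidal datum, then $\ft=\fa_M^*$ is a Cartan subalgebra of $\fs_\psi$, and $\chi$ is a character of its centralizer $Z$. This gives a bijection from associate classes of cuspidal data to pairs consisting of a class in $\Psi/U$ and a $W$-orbit in $\widehat Z$. The stabilizer of the datum in $\Omega(M,M)$, as a group acting on $\ft$, is the stabilizer of $\chi$ in $W$.
\end{lemma}

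\begin{proof}
The first statement holds because $\widehat M$ is the centralizer of $\fa_M^*$.

Given $\psi\in\Psi$, choose a Cartan subalgebra $\ft\subseteq\fs_\psi$ and an element $Y\in\ft$ that has the same centralizer in $\widehat G$ as $\ft$. Conjugate so that $Y$ is dominant. Since $\psi(j)$ fixes $Y$, the dominant vectors $Y$ and $\sigma Y$ are conjugate, hence equal. So the centralizer of $Y$ in ${}^LG$ is some ${}^LM$, and $\psi$ takes values in it. The space $\fa_M^*$ lies in $\fs_\psi$ and commutes with $\ft$, while $\ft$ is centralized by ${}^LM$. Hence $\ft=\fa_M^*$, and $\psi$ is discrete for $M$. This proves surjectivity.

Let $\psi$ and $\psi'$ be normalized discrete parameters for $M$ and $M'$, and suppose that $u\in U$ conjugates $\psi$ to $\psi'$. After multiplying $u$ by an element of $S^0_{\psi'}$, we may assume that it carries $\fa_M^*$ to $\fa^*_{M'}$. By Lemma~\ref{lem-transporter}, $u=m\hat n_w$ with $m\in\widehat M'$. The element $m$ conjugates one normalized parameter to another, so it fixes a strictly dominant cocharacter and lies in $\widehat T$. Thus $u$ acts on $\widehat T$ through $w$. Conversely, if $w\in\Omega(M,M')$ carries $[\psi]$ to $[\psi']$, then such a $u$ exists. This proves the remaining statements.
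\end{proof}

\subsection{Discrete series}

Call a cocycle $b$ \emph{basic for $M$} if it takes values in $M\rtimes\Gamma$ and $\nu_b$ is central in $M$. Then $M_b=M\cap G_b$ is an inner form of $M$, and it is a Levi subgroup of $G_b$ with split component $\exp\fa_M$. An \emph{elliptic pair} for $b$ consists of a maximal torus $T'\subseteq M$ and a Borel subgroup $B'\supseteq T'$ of $M$, such that $b(j)$ normalizes $T'$ and acts as $-1$ on its roots. We use the classification of the discrete series in the following form.

\begin{theorem}[Harish-Chandra and Langlands; see {\cite{Lan}, \cite[\S\S10--11]{Bor}}]\label{thm-discrete}
Let $b$ be basic for $M$. The irreducible square-integrable representations $\delta$ of $M_b/\exp\fa_M$ correspond bijectively to pairs consisting of
\begin{enumerate}[\rm (i)]
\item the $\widehat M$-class of a parameter $\psi\in\Psi$ that is discrete for $M$, and
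\item an $M_b$-conjugacy class of elliptic pairs for $b$.
\end{enumerate}
The bijection is compatible with isomorphisms of real groups. For $X\in\fa_M^*$, the Langlands parameter of $\delta\otimes e^{iX}$ is $\phi_{\psi,X}$.
\end{theorem}

We next classify the elliptic pairs for all $b$ at once. Assume that $M$ has a discrete parameter, and write $\tau=\tau_M$. The pinning of $M$ determines a principal homomorphism $\iota_M\colon \mathrm{SL}(2,\C)\to M$, which is defined over $\R$. Put
\[
s_M=\iota_M\left(\left[\begin{smallmatrix}0&i\\ i&0\end{smallmatrix}\right]\right)\sigma\in M\rtimes\Gamma .
\]
Then $s_M^2=1$. Moreover $s_M$ normalizes $T$, with $s_M\,\mu(z)\,s_M^{-1}=(\tau\mu)(\bar z)$ for $\mu\in\X$. So each $\mu\in\X$ defines a cocycle $b_\mu$, basic for $M$, by
\begin{equation}\label{eq-b-mu}
\nu_{b_\mu}=\mu+\tau\mu,\qquad b_\mu(j)=\mu(-1)\,s_M .
\end{equation}
The torus $T$ and the standard Borel subgroup $B_M$ of $M$ form an elliptic pair for $b_\mu$.

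\begin{lemma}\label{lem-pairs}
The map $\mu\mapsto(b_\mu,T,B_M)$ induces a bijection from $\X/(1-\tau)\X$ to the set of $M$-conjugacy classes of basic cocycles equipped with an elliptic pair. For $w\in\Omega(M,M')$, conjugation by $n_w$ carries $(b_\mu,T,B_M)$ to $(b_{w\mu},T,B_{M'})$.
\end{lemma}

\begin{proof}
Conjugate the elliptic pair to $(T,B_M)$. It remains to classify, up to conjugation by $T$, the cocycles with $\nu_b\in\X$ and $b(j)=ts_M$ for some $t\in T$. This is Kottwitz's computation for a torus \cite{Kot}. The lattice $\X$ with its involution is a direct sum of lattices of three types, and we check each.
\begin{enumerate}[\rm (i)]
\item For $\Z$ with $\tau=1$, the condition is $t\bar t=(-1)^{\nu_b}$, and $t$ is taken modulo the elements $y/\bar y$. There is one class for each even $\nu_b=2\mu$.
\item For $\Z$ with $\tau=-1$, we have $\nu_b=0$ and $t\in\R^\times$, modulo the elements $y\bar y$. The classes are represented by $t=(-1)^\mu$.
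\item For $\Z^2$ with $\tau$ the flip, we have $\nu_b=(n,n)$ and $t_1\bar t_2=(-1)^n$. There is one class for each $n=\mu_1+\mu_2$.
\end{enumerate}
Finally, $n_w$ commutes with $\sigma$ and respects the pinnings, so $n_ws_Mn_w^{-1}=s_{M'}$.
\end{proof}

A cuspidal datum $(M,[\psi],\chi)$ now determines a cocycle $b=b_\mu$, where $\mu$ lifts $\chi$, and a representation $\delta$ of $M_b$. The pair $(b,\delta)$ is well defined up to conjugation by $M$. Let
\[
\pi_{\delta,X}\qquad (X\in\fa_M^*)
\]
be the representation of $G_b$ that is unitarily induced from $\delta\otimes e^{iX}$, along a parabolic subgroup with Levi factor $M_b$.

By a \emph{component} for $G_b$ we mean a conjugacy class of pairs consisting of a Levi subgroup of $G_b$ and an irreducible square-integrable representation of its quotient by its split component. The \emph{intertwining group} $W_\delta$ is the stabilizer of the class of $\delta$ in $N_{G_b}(M_b)/M_b$, viewed as a group acting on $\fa_M^*$.

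\begin{lemma}\label{lem-group-data}
This construction is a bijection from associate classes of cuspidal data to pairs consisting of a class in $B(\mathbf G)$ and a component for $G_b$. The stabilizer of the datum in $\Omega(M,M)$ is $W_\delta$. Every constituent of $\pi_{\delta,X}$ has parameter $\phi_{\psi,X}$.
\end{lemma}

\begin{proof}
Let $b$ be a cocycle, and let $\fa'$ be the Lie algebra of the split component of a Levi subgroup of $G_b$. Then $\nu_b\in\fa'$, so the centralizer of $\fa'$ in $G$ is the complexification of that Levi subgroup. Choose a generic $H\in\fa'$, and conjugate it to a dominant element of $\X\otimes\R$. Since $b(j)$ fixes $H$, we have $\sigma H=H$, as before. So $M=Z_G(H)$ is standard, $b$ is basic for $M$, the Levi subgroup is $M_b$, and $\fa'=\fa_M$. By Theorem~\ref{thm-discrete} and Lemma~\ref{lem-pairs}, every component for every $G_b$ therefore comes from a cuspidal datum.

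Suppose that $g\in G$ carries one triple $(b,M_b,\delta)$ of this form to another, $(b',M'_{b'},\delta')$. Then $g\in M'n_w$, by Lemma~\ref{lem-transporter}. Conjugation by $M'$ does not change the cuspidal datum. Conjugation by $n_w$ replaces $\chi$ with $w\chi$, by Lemma~\ref{lem-pairs}. It replaces $[\psi]$ with $[\hat n_w\psi\hat n_w^{-1}]$, by the naturality in Theorem~\ref{thm-discrete}, because $\Ad\hat n_w$ is the pinned isomorphism ${}^LM\to{}^LM'$ defined by $w$. So the coset $M'n_w$ contains such a $g$ exactly when $w$ carries the first datum to the second. This proves the first two statements.

For the last, take $H$ close to $\nu_b$. Then $\nu_b$ is dominant and ${}^LM\subseteq{}^LL$. The statement is now Langlands' definition of the tempered $L$-packets of $G_b$.
\end{proof}

\subsection{R-groups}

Let $W_{0,\delta}\subseteq W_\delta$ be the subgroup of elements whose normalized intertwining operators on $\pi_{\delta,0}$ are scalar, as in \cite[Sec.~3.8]{CHR}. For a reduced root $\gamma$ of $\fa_M$ in $\fg$, let $r_\gamma$ be the adjoint representation of ${}^LM$ on the sum of the root spaces $\widehat\fg_{\alpha^\vee}$ with $\alpha|_{\fa_M}\in\R_{>0}\gamma$. We need two known facts.

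\begin{theorem}\label{thm-plancherel}
For a reduced root $\gamma$ of $\fa_M$ in $\fg_b$, let $p_\gamma(X)$ be Harish-Chandra's rank-one Plancherel factor for $\delta\otimes e^{iX}$.
\begin{enumerate}[\rm (i)]
\item The group $W_{0,\delta}$ is generated by the reflections in those $\gamma$ for which $p_\gamma(0)=0$ \textup{(\cite[\S13]{KS}; see also \cite[Ch.~XIV]{Kna})}.
\item Up to a positive constant \textup{(\cite[\S3]{Art})},
\[
p_\gamma(X)=\bigl|L(1,r_\gamma\circ\phi_{\psi,X})\big/L(0,r_\gamma\circ\phi_{\psi,X})\bigr|^2 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-matching}
Let $(M,[\psi],\chi)$ be a cuspidal datum, and let $\Lambda\in\ft=\fa_M^*$ be the differential of $\chi$. Then
\[
\nu_b=2\Lambda,\qquad W_\delta=W_\Lambda\qquad\text{and}\qquad W_{0,\delta}=W_{0,\Lambda}.
\]
\end{theorem}

\begin{proof}
On the $\tau$-fixed space $\ft$, the functionals $\mu$ and $\frac12(\mu+\tau\mu)$ agree. So the first identity follows from \eqref{eq-b-mu}. The second follows from Lemmas~\ref{lem-extension}, \ref{lem-dual-data} and~\ref{lem-group-data}.

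For the third, pass to an associate datum with $\nu_b$ dominant. The $L$-factor of an irreducible unitary representation of $W_\R$ is one of
\[
\Gamma_\R(s+it),\qquad\Gamma_\R(s+1+it),\qquad \Gamma_\C(s+\tfrac k2+it)\quad(k\ge1),
\]
with $t$ real, the first being that of $|\cdot|^{it}$. None of these has a zero, or a pole at $s=1$. Only the trivial representation gives a pole at $s=0$. Hence $p_\gamma(0)=0$ if and only if $r_\gamma\circ\psi$ has a nonzero fixed vector.

Now $\fs_\psi\otimes\C$ is the space of $\psi$-fixed vectors in $\widehat\fg$. So the last condition says that $\fs_\psi$ has a root that is a positive multiple of $\gamma$. Moreover $\gamma$ occurs in $\fg_b$ exactly when it vanishes on $\nu_b=2\Lambda$. By Theorem~\ref{thm-plancherel}, $W_{0,\delta}$ is generated by the reflections in the roots of $\fs_\psi$ that are orthogonal to $\Lambda$.
\end{proof}

\section{A common model for the real and complex groups}\label{sec-model}

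\subsection{The model algebra}

Return to the notation of Section~\ref{sec-centralizers}. Choose one $\Lambda$ in each $W$-orbit of differentials of characters of $Z$. By Lemma~\ref{lem-extension}, the characters with these differentials represent each $W$-orbit in $\widehat Z$ once.

For each $\Lambda$, choose a closed chamber $\ft_\Lambda^+\subseteq\ft$ for $W_{0,\Lambda}$. Let $N_\Lambda$ be its stabilizer in $N\cap S_\Lambda$, and put $R_\Lambda=N_\Lambda/Z$. Then
\[
W_\Lambda=W_{0,\Lambda}\rtimes R_\Lambda .
\]
Call a root of $\fs$ \emph{$\Lambda$-positive} if it is positive on $\Lambda$, or if it vanishes on $\Lambda$ and is nonnegative on $\ft^+_\Lambda$. These roots form a positive system that is stable under $N_\Lambda$. Hence
\begin{equation}\label{eq-intersection}
S^0\cap N_\Lambda=Z^0 .
\end{equation}
For $X\in\ft_\Lambda^+$, let $N_{X,\Lambda}$ be the stabilizer of $X$ in $N_\Lambda$. Then
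\begin{equation}\label{eq-components}
S_{X,\Lambda}=S^0_{X,\Lambda}\,N_{X,\Lambda}.
\end{equation}
Indeed, each component of $S_{X,\Lambda}$ has an element that normalizes $\ft$ and preserves the $\Lambda$-positive roots that vanish on $X$ and $\Lambda$. Positivity of the other roots is decided by their values on $\Lambda$ and $X$, so this element lies in $N_{X,\Lambda}$.

By \eqref{eq-intersection}, \eqref{eq-components} and Lemma~\ref{lem-abelian}, the groups $N_{X,\Lambda}/Z^0$ and $R_\Lambda$ are abelian. Using also Lemma~\ref{lem-extension}, we see that restriction identifies the characters of $S_{X,\Lambda}$ that have differential $\Lambda$ with those of $N_{X,\Lambda}$.

For a character $\chi$ of $Z$ with differential $\Lambda$, let
\[
H_\chi=\{\,f\in L^2(S):\ f(sz)=\chi(z)^{-1}f(s)\ \ \forall z\in Z\,\}.
\]
Choose an extension $\tilde\chi$ of $\chi$ to $S_\Lambda$. The formula
\begin{equation}\label{eq-r-action}
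(n\cdot f)(s)=\tilde\chi(n)f(sn)\qquad(n\in N_\Lambda)
\end{equation}
defines a unitary representation of $R_\Lambda$ on $H_\chi$.

\begin{definition}
The \emph{model algebra} for $\psi$ is
\[
\cD_\psi=\bigoplus_{\chi\in\widehat Z/W}\cD_{\psi,\chi},\qquad \cD_{\psi,\chi}=C_0\bigl(\ft_\Lambda^+,\Kp(H_\chi)\bigr)^{R_\Lambda}.
\]
\end{definition}

\begin{lemma}\label{lem-spectrum}
The irreducible representations of $\cD_\psi$ correspond bijectively to the $S$-conjugacy classes of triples $(X,\Lambda,\eta)$, where $(\Lambda,\eta)$ is an orbit datum over $X$. If $\Lambda$ is a chosen representative and $X\in\ft_\Lambda^+$, the representation is given by evaluation at $X$, on the subspace
\[
H_\eta=\Ind_{N_{X,\Lambda}}^S\eta\subseteq H_\chi,\qquad \chi=\eta|_Z .
\]
\end{lemma}

\begin{proof}
The irreducible representations of $\cD_{\psi,\chi}$ are obtained by evaluating at a point $X$ of $\ft_\Lambda^+/R_\Lambda$ and restricting to a nonzero isotypic subspace for its stabilizer $N_{X,\Lambda}/Z$. The isotypic subspaces are the spaces $H_\eta$ with $\eta|_Z=\chi$, and all of them are nonzero.

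On the other hand, a commuting pair $(X,\Lambda)$ can be conjugated into $\ft\times\ft$, uniquely up to $W$. So the classes of pairs are represented by the chosen $\Lambda$ together with the points of $\ft_\Lambda^+/R_\Lambda$. The stabilizer $S_{X,\Lambda}$ of a pair fixes each of its own characters.
\end{proof}

\subsection{Comparison with the real groups}

\begin{theorem}\label{thm-real}
There is a Morita equivalence $\cB\sim\bigoplus_{[\psi]}\cD_\psi$ under which, for $X\in\ft_\Lambda^+$, the representation $\pi_{\delta,X}$ corresponds to evaluation at $X$ on $H_\chi$.
\end{theorem}

\begin{proof}
By \cite[Sec.~5.2]{CHR}, which builds on \cite{CCH}, the algebra $C^*_r(G_b)$ is the direct sum, over the components for $G_b$, of the algebras
\begin{equation}\label{eq-block}
C_0\bigl(\fa^*_{M,+},\Kp(\Ind H_\delta)\bigr)^{R_\delta}.
\end{equation}
Here $\fa^*_{M,+}$ is a chamber for $W_{0,\delta}$, and $R_\delta$ is its stabilizer in $W_\delta$, acting through the normalized intertwining operators. Evaluation at $X$ is the representation $\pi_{\delta,X}$. By Lemmas~\ref{lem-dual-data} and~\ref{lem-group-data}, the summands \eqref{eq-block}, for all $b$ together, correspond bijectively to the summands $\cD_{\psi,\chi}$. By Theorem~\ref{thm-matching} we may take $\fa^*_{M,+}=\ft^+_\Lambda$, and then $R_\delta=R_\Lambda$. Call this group $R$.

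Suppose that $\mathcal H$ is an $R$-equivariant Hilbert bundle on $\ft_\Lambda^+$ in which every fiber contains every character of its stabilizer. Its sections form a full Hilbert module over $C_0(\ft_\Lambda^+)\rtimes R$, whose compact operators are $C_0(\ft_\Lambda^+,\Kp(\mathcal H))^R$. So these two algebras are Morita equivalent. This applies to the bundle with fiber $H_\chi$.

It also applies to \eqref{eq-block}, by an argument of Wassermann \cite{Was,CHST} that we recall. The intertwining operators multiply according to a constant $2$-cocycle on $R$. At $X=0$ they form a basis of the commutant of $\pi_{\delta,0}$ \cite[\S13]{KS}. The commutant is abelian, because $\pi_{\delta,0}$ is multiplicity-free \cite[Ch.~6]{Vog}. So the $2$-cocycle is symmetric, hence a coboundary, and we may rescale the operators to obtain an equivariant bundle. By linear independence, every character of $R$ occurs at $X=0$. The operators preserve the finite-dimensional isotypic subspaces for a maximal compact subgroup of $G_b$. So the multiplicities of the characters of the stabilizer of $X$ are constant along the segment from $0$ to $X$, and all of them occur at $X$.

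Compose the two Morita equivalences. On both sides, evaluation at $X$ is the sum of all the irreducible representations over $X$, each taken once. So the two evaluations correspond.
\end{proof}

\begin{remark}
The rescaling in this proof, like the extension $\tilde\chi$, is unique up to a character of $R$. Changing it relabels the constituents of the reducible representations $\pi_{\delta,X}$. We fix one choice for each component. Everything below holds for every choice.
\end{remark}

\subsection{Comparison with the complex groups}

\begin{theorem}\label{thm-complex}
The $C^*$-algebra $C_r^*(S_{\psi,\C})$ is isomorphic to $\cD_\psi$.
\end{theorem}

\begin{proof}
Let $A=\exp(i\ft)$, and let $V_\Lambda\subseteq S_\C$ be the unipotent subgroup defined by the $\Lambda$-positive roots. Then $S_\C=SAV_\Lambda$. So the unitarily induced representations
\[
\Ind_{ZAV_\Lambda}^{S_\C}\bigl(\chi\otimes e^{iX}\otimes 1\bigr)\qquad (X\in\ft)
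\]
all act on $H_\chi$. They are induced from an amenable group, so they are representations of $C_r^*(S_\C)$. Since $N_\Lambda$ normalizes $A$ and $V_\Lambda$, the operator \eqref{eq-r-action} intertwines the representations at $X$ and $nX$. An $S$-finite function in $C_c^\infty(S_\C)$ acts by finite-rank operators that depend continuously on $X$ and vanish at infinity, and it acts by zero for all but finitely many $\chi$. We obtain a homomorphism $C_r^*(S_\C)\to\cD_\psi$.

The representation $(X,\Lambda,\eta)$ of Lemma~\ref{lem-spectrum} pulls back to
\begin{equation}\label{eq-complex-rep}
\Ind_{N_{X,\Lambda}AV_\Lambda}^{S_\C}\bigl(\eta\otimes e^{iX}\otimes1\bigr).
\end{equation}
For the connected group $S^0_\C$, the unitary principal series representations $\pi^0_{\Lambda,X}$ are irreducible, they exhaust the tempered dual, and they are classified by the $S^0$-orbit of $(X,\Lambda)$; see \cite{Hig,HR}. By \eqref{eq-components}, the stabilizer in $S_\C$ of the class of $\pi^0_{\Lambda,X}$ is $S'=S^0_\C N_{X,\Lambda}$. By \eqref{eq-intersection}, $S'/S^0_\C$ is the abelian group $N_{X,\Lambda}/Z^0$.

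If in \eqref{eq-complex-rep} we induce only as far as $S'$, we obtain an extension of $\pi^0_{\Lambda,X}$. As $\eta$ varies, we obtain each of its twists by a character of $S'/S^0_\C$ exactly once. By Clifford theory, the representations \eqref{eq-complex-rep} are irreducible and pairwise inequivalent, and they exhaust the reduced dual of $S_\C$. The homomorphism is therefore injective. It is surjective by the Stone--Weierstrass theorem for liminal $C^*$-algebras \cite[Sec.~11.1]{Dix}.
\end{proof}

\begin{corollary}\label{cor-morita}
The $C^*$-algebras $\bigoplus_{b\in B(\mathbf G)}C^*_r(G_b)$ and $\bigoplus_{[\psi]}C^*_r(S_{\psi,\C})$ are Morita equivalent. \qed
\end{corollary}

\section{The main results}\label{sec-main}

\subsection{Construction of the embedding}

For $X\in\ft$, let $C_0(\fs)\rtimes S$ act on $H_\chi$ as follows. The group $S$ acts by left translation, and $F\in C_0(\fs)$ acts by multiplication with $s\mapsto F(\Ad_sX)$. Call this representation $\varrho_{\chi,X}$. The operator \eqref{eq-r-action} intertwines $\varrho_{\chi,X}$ and $\varrho_{\chi,nX}$.

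Consider the product of a matrix coefficient of a finite-dimensional representation of $S$ with a function in $C_c(\fs)$. It acts by finite-rank operators that are continuous and compactly supported in $X$, and it acts by zero for all but finitely many $\chi$. Such products span a dense subspace. So the representations $\varrho_{\chi,X}$ define a homomorphism
\[
\beta_\psi\colon C_0(\fs_\psi)\rtimes S_\psi\longrightarrow\cD_\psi\cong C^*_r(S_{\psi,\C}).
\]
When $S_\psi$ is connected this is, up to conventions, the Mackey embedding of Higson and Rom\'an \cite{HR}.

All our algebras are separable, so the Morita equivalences in \eqref{eq-parameter-morita} and Theorem~\ref{thm-real} are implemented by isomorphisms after tensoring with $\Kp$ \cite{BGR}. We define $\beta$ to be the composition
\[
\cA\longrightarrow\cA\otimes\Kp\cong\bigoplus_{[\psi]}\bigl(C_0(\fs_\psi)\rtimes S_\psi\bigr)\otimes\Kp\xrightarrow{\ \oplus\beta_\psi\ }\bigoplus_{[\psi]}\cD_\psi\otimes\Kp\cong\cB\otimes\Kp ,
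\]
in which the first map is given by a rank-one projection. For a tempered representation $\pi$ of $G_b$, let $\beta^*\pi$ be the nondegenerate part of $(\pi\otimes\mathrm{id})\circ\beta$. Put
\[
\Pi_\phi=\bigsqcup_{b\in B(\mathbf G)}\Pi_\phi(G_b).
\]

\begin{lemma}\label{lem-triangular}
For each $\phi\in\Phi$ there is a bijection $\pi\mapsto\rho_\pi$ from $\Pi_\phi$ to $\widehat{S_\phi}$ with the following properties. The representation $\beta^*\pi$ lies over $\phi$ and has finite multiplicities. It contains $\rho_\pi$ once, and each of its other constituents $\rho$ satisfies $\|\rho\|>\|\rho_\pi\|$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_{\psi,X}$, so that $S_\phi=S_X$. By Lemma~\ref{lem-group-data}, Lemma~\ref{lem-spectrum} and Theorem~\ref{thm-real}, the elements $\pi$ of $\Pi_\phi$ correspond to the $S_X$-classes of orbit data $(\Lambda,\eta)$ over $X$. Put $\rho_\pi=\rho_{\Lambda,\eta}$. This is a bijection by Lemma~\ref{lem-highest}.

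Conjugate the triple so that $\Lambda$ is a chosen representative and $X\in\ft_\Lambda^+$. The pullback of $\pi$ is the restriction of $\varrho_{\chi,X}$ to $H_\eta$. By induction in stages it lies over $\phi$, and as a representation of $S_X$ it is
\[
\beta^*\pi=\Ind_{N_{X,\Lambda}}^{S_X}\eta .
\]
By Frobenius reciprocity, the multiplicity of $\rho$ in it is the dimension of the $\eta$-eigenspace of $N_{X,\Lambda}$ in the $\Lambda$-weight space of $\rho$. This is zero if $\|\rho\|<\|\Lambda\|$. If $\|\rho\|=\|\Lambda\|$, then by Lemma~\ref{lem-highest} and \eqref{eq-components} it is $1$ for $\rho=\rho_{\Lambda,\eta}$, and $0$ otherwise.
\end{proof}

\begin{theorem}\label{thm-embedding}
The homomorphism
\[
\beta\colon C_0(\Phi)\rtimes U\longrightarrow\bigoplus_{b\in B(\mathbf G)}C^*_r(G_b)\otimes\Kp
\]
is injective. If $\pi$ has Langlands parameter $\phi$, then $\beta^*\pi$ lies over $\phi$. For every cuspidal datum $(M,[\psi],\chi)$ and every $X\in\fa_M^*$, we have
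\begin{equation}\label{eq-induction}
\beta^*\pi_{\delta,X}\cong\Ind_{S_\phi\cap\widehat M}^{S_\phi}\chi,\qquad \phi=\phi_{\psi,X}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-triangular}, every irreducible representation of $\cA$ occurs in some $\beta^*\pi$. So $\beta$ is injective. The second statement is part of that lemma.

Both sides of \eqref{eq-induction}, as representations of $\cA$, are unchanged when an element of $\Omega(M,M')$ is applied to the datum and to $X$. So we may assume that the datum is the chosen one in its associate class, and that $X\in\ft_\Lambda^+$. By Theorem~\ref{thm-real} the left side is then $\varrho_{\chi,X}$. This corresponds to $\Ind_Z^{S_X}\chi$, and $Z=S_\phi\cap\widehat M$.
\end{proof}

\begin{remark}
Let $E$ be a finite-dimensional representation of $U$, with weights $\mu_1,\dots,\mu_d\in\X$. Tensoring the right side of \eqref{eq-induction} with $E$ gives the sum of the representations induced from the characters $\chi+\mu_i$. On the side of the real groups, the cocycle $b_\mu$ is thereby replaced with the cocycles $b_{\mu+\mu_i}$. This resembles the action of the Hecke operators in the categorical correspondence.
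\end{remark}

\subsection{The isomorphism in K-theory}

We use a well-known principle, whose proof is short enough to include.

\begin{lemma}\label{lem-fibers}
If every fiber of a $C([0,1]^n)$-algebra $D$ has zero $K$-theory, then so does $D$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $n=1$. Write $D_I$ for the quotient of $D$ that corresponds to a closed interval $I$. Since the fibers have zero $K$-theory, the Mayer--Vietoris sequence gives
\[
K_*(D_{[x,z]})\cong K_*(D_{[x,y]})\oplus K_*(D_{[y,z]})\qquad(x<y<z).
\]
Each fiber is the direct limit of the algebras $D_I$ over the neighborhoods of its base point. So any given class in $K_*(D)$ vanishes on all the intervals of a sufficiently fine subdivision. It is therefore zero.
\end{proof}

\begin{theorem}\label{thm-kk}
The embedding $\beta$ is a $KK$-equivalence. In particular it induces an isomorphism
\[
K^*_U(\Phi)\stackrel{\cong}{\longrightarrow}\bigoplus_{b\in B(\mathbf G)}K_*\bigl(C_r^*(G_b)\bigr).
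\]
\end{theorem}

\begin{proof}
Both algebras are separable and of type I, so they satisfy the universal coefficient theorem \cite{RS}. It is therefore enough to show that each $\beta_\psi$ induces an isomorphism in $K$-theory.

The map $\beta_\psi$ is a morphism of $C_0(\fs/S)$-algebras. Generators of the ring of invariant polynomials embed $\fs/S$ as a closed subset of some $\R^n\cong(0,1)^n$. Apply Lemma~\ref{lem-fibers} to the mapping cone of $\beta_\psi$. We are reduced to the fiber over the orbit of one $X$.

Put $\phi=\phi_{\psi,X}$. The two fibers are $c_0$-direct sums of algebras of compact operators, indexed by $\widehat{S_\phi}$ and by $\Pi_\phi$. Their $K_1$-groups vanish, and the map on $K_0$ is
\[
\bigoplus_{\rho\in\widehat{S_\phi}}\Z\,[\rho]\longrightarrow\bigoplus_{\pi\in\Pi_\phi}\Z\,[\pi],\qquad[\rho]\longmapsto\sum_\pi\operatorname{mult}(\rho,\beta^*\pi)\,[\pi].
\]
By Lemma~\ref{lem-triangular}, it sends $[\rho_\pi]$ to $[\pi]$ plus a combination of classes $[\pi']$ with $\|\rho_{\pi'}\|<\|\rho_\pi\|$. Only finitely many representations have norm below a given bound, so the map is bijective.

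Finally, $K_*(\cA)=K_U^*(\Phi)$ by the Green--Julg theorem.
\end{proof}

Let $K_b$ be a maximal compact subgroup of $G_b$. The embedding of \cite{CHR} maps the $C^*$-algebra of the Cartan motion group $K_b\ltimes\fg_b/\mathfrak k_b$ into $C_r^*(G_b)$. It induces the Connes--Kasparov map \cite[Sec.~7.3]{CHR}, which is an isomorphism \cite{CEN}. So $\cB$ receives two Mackey embeddings, one from each side of Langlands duality. Comparing them gives a statement that involves only compact groups.

\begin{corollary}
The two Mackey embeddings induce an isomorphism
\[
\pushQED{\qed}
\bigoplus_{[\psi]\in\Psi/U}K^*_{S_\psi}(\fs_\psi)\;\cong\;\bigoplus_{b\in B(\mathbf G)}K^*_{K_b}(\fg_b/\mathfrak k_b).
\qedhere\popQED
\]
\end{corollary}

\subsection{A characterization of the Langlands bijection}

\begin{theorem}\label{thm-bijection}
For every tempered parameter $\phi$ there is a unique bijection
\[
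\kappa\colon\bigsqcup_{b\in B(\mathbf G)}\Pi_\phi(G_b)\longrightarrow\widehat{S_\phi}
\]
such that $\kappa(\pi)$ occurs in $\beta^*\pi$ for every $\pi$. If $\pi$ is a representation of $G_b$, then $\nu_b$ is conjugate to twice an extremal weight of $\kappa(\pi)$. In particular, $b\in H^1(\R,\mathbf G)$ if and only if $\kappa(\pi)$ factors through the component group of $S_\phi$.
\end{theorem}

\begin{proof}
The bijection $\pi\mapsto\rho_\pi$ of Lemma~\ref{lem-triangular} has the required property. The statements about $\nu_b$ hold for it by Theorem~\ref{thm-matching}.

Let $\kappa$ be any bijection with the property. Then $\|\kappa(\pi)\|\ge\|\rho_\pi\|$ for all $\pi$, by the same lemma. So for each $c$ there is an inclusion
\[
\{\,\pi:\|\kappa(\pi)\|\le c\,\}\subseteq\{\,\pi:\|\rho_\pi\|\le c\,\}.
\]
The two sets are finite and have the same cardinality, so they are equal. Hence $\|\kappa(\pi)\|=\|\rho_\pi\|$ for all $\pi$, and Lemma~\ref{lem-triangular} gives $\kappa(\pi)=\rho_\pi$.
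\end{proof}

\subsection{An example}

Let $\mathbf G=\mathrm{SL}_2$, so that $U=\mathrm{SO}(3)$. The groups $G_b$ are $\mathrm{SL}(2,\R)$ and one copy of $\R^\times$ for each $n\ge1$, with $\nu_b=2n\alpha^\vee$. The classes $[\psi]$ are of three kinds.
\begin{enumerate}[\rm (i)]
\item For the trivial parameter, $S_{\psi,\C}=\mathrm{PGL}(2,\C)$. Its spherical principal series corresponds to the even principal series of $\mathrm{SL}(2,\R)$. Its other principal series correspond to the even characters of the copies of $\R^\times$.
\item For the parameter that is trivial on $\C^\times$ and sends $j$ to a half-turn, $S_{\psi,\C}=\mathrm O(2,\C)$. Its dual corresponds to the constituents of the odd principal series of $\mathrm{SL}(2,\R)$, together with the odd characters of the copies of $\R^\times$.
\item For each of the remaining parameters, $S_\psi$ has order two. Its characters correspond to a pair of discrete series representations.
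\end{enumerate}
At the trivial parameter, $\kappa$ sends the spherical representation of $\mathrm{SL}(2,\R)$ to the trivial representation of $\mathrm{SO}(3)$. It sends the trivial character of the $n$th copy of $\R^\times$ to the representation of dimension $2n+1$. The even principal series of $\mathrm{SL}(2,\R)$ contributes nothing to $K$-theory, whereas $K^1_{\mathrm{SO}(3)}(\mathfrak{so}(3))$ has infinite rank. The groups $G_b$ that are not inner forms of $\mathbf G$ account for all of it.

\end{document}
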